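\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title{\bf On shortest paths avoiding balls\\ and the sphere packing density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a packing of $\RR^n$ by balls of radius at most $1$. G.~Fejes T\'oth showed that, for large $d$ and $n$, two points at distance $d$ outside the balls can be joined by a path that avoids the balls and has length $d+O(d\ln n/n)$. We prove that the worst relative detour decays exponentially with the dimension, and we compute it up to a factor polynomial in $n$. It is $\Delta_n^{2/3}$, where $\Delta_n$ is the sphere packing density of $\RR^n$. For congruent balls it is $\Delta_n^2$. We also describe the transition between these two cases.
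\end{abstract}

\section*{Introduction}

Let $P$ be a \emph{packing} of $\RR^n$, by which we mean a family of pairwise disjoint open balls of radius at most $1$. Let $X_P$ be the complement of the union of these balls. For $x,y\in X_P$ we set
$$d_P(x,y)=\inf_\gamma l(\gamma),$$
where $\gamma$ runs over the rectifiable paths from $x$ to $y$ in $X_P$ and $l$ is the Euclidean length. When $P$ is periodic, the behaviour of $d_P$ at large distances is described by the stable norm of a flat torus with round holes. In general we measure it as follows.

\begin{definition}
The \emph{detour} of a packing $P$ is
$$\delta(P)=\limsup_{|x-y|\to\infty}\frac{d_P(x,y)}{|x-y|}-1 .$$
For $0\le r\le 1$, we denote by $\delta_n(r)$ the supremum of $\delta(P)$ over the packings of $\RR^n$ whose radii lie in $[r,1]$.
\end{definition}

Thus $\delta_n(1)$ is the worst detour among congruent balls, and $\delta_n(0)$ is the worst detour among balls of arbitrary bounded radii.

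The problem of estimating such detours was raised by L.~Fejes T\'oth \cite{FT66,FT78}; see the section ``Avoiding obstacles'' of the survey \cite{survey}. He proved in \cite{FT66} that a layer of congruent circles can be crossed by a path whose length is less than $2\pi/\sqrt{27}$ times the width of the layer. He also showed that this constant is sharp, and that incongruent circles can force a slightly longer path. Paths between two given points of the plane were studied by Pach \cite{Pach} and G.~Fejes T\'oth \cite{GFT78}. In high dimension, the best estimates we know of are those of G.~Fejes T\'oth \cite{GFT13}, which in our notation give
$$\delta_n(1)=O\left(\frac1n\right),\qquad \delta_n(0)=O\left(\frac{\ln n}{n}\right).$$
What is the true order of these quantities? One expects an exponential decay; to the best of our knowledge this guess is also due to G.~Fejes T\'oth. The reason to expect it is that congruent balls fill very little of the space.

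\begin{definition}
The \emph{sphere packing density} $\Delta_n$ is the supremum of the upper densities of the packings of $\RR^n$ by congruent balls.
\end{definition}

We need the following classical bounds. The first one is satisfied by any maximal packing, and the second one is due to Kabatiansky and Levenshtein \cite{KL}.

\begin{prop}\label{classical}
For all large $n$ we have $2^{-n}\le\Delta_n\le 2^{-0.59905\,n}$.
\end{prop}

For arbitrary radii this reason is much less convincing. The balls may now cover almost every point, and a typical line then lies almost entirely inside them. Replacing its chords by circular arcs gives a relative detour of order $1/n$. Nevertheless, $\Delta_n$ governs the answer in all cases. Set
$$E_n(r)=\min\left\{\Delta_n^2\,\ln\frac er,\ \Delta_n^{2/3}\right\}\quad\text{for }0<r\le1,\qquad E_n(0)=\Delta_n^{2/3}.$$
Our main result is the following.

\begin{thm}\label{intro main}
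There is an integer $n_0$ such that, for all $n\ge n_0$ and all $r\in[0,1]$,
$$n^{-14}E_n(r)\le\delta_n(r)\le n^{76}E_n(r).$$
More precisely, every packing $P$ of $\RR^n$ with radii in $[r,1]$ satisfies
$$d_P(x,y)\le\big(1+n^{76}E_n(r)\big)|x-y|+n^3\qquad\text{for all }x,y\in X_P,$$
and there is a periodic packing for which the lower bound holds in every direction.
\end{thm}

\begin{cor}\label{exponential}
We have $\delta_n(0)=n^{O(1)}\Delta_n^{2/3}$ and $\delta_n(1)=n^{O(1)}\Delta_n^{2}$, where the exponents $O(1)$ may have either sign. In particular, for large $n$,
$$2^{-0.667n}\le\delta_n(0)\le2^{-0.399n},\qquad 2^{-2.001n}\le\delta_n(1)\le2^{-1.198n}.$$
\end{cor}

So the difference between congruent and incongruent balls, first observed in the plane, becomes exponential in high dimension. Moreover, finding the exact exponential rate of either detour is equivalent to finding that of $\Delta_n$. Every improvement of Proposition \ref{classical}, such as the recent ones discussed and obtained in \cite{Zub}, improves the numerical exponents above.

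Here is a heuristic explanation of the exponent $2/3$, in which we ignore powers of $n$. A line meets a ball of radius about $\rho$ once in every length $\rho/\Delta_n$. Steering gently around this ball costs an additional length $\Delta_n\rho$. These costs add up over the scales, and there may be arbitrarily many scales. However, no smaller ball obstructs a path that runs along the surface of a ball. If the detour is $\delta$, following the sphere over an angle $\theta$ saves $\delta\theta\rho$ and costs $\theta^3\rho$, so the best net gain is $\delta^{3/2}\rho$. New scales stop increasing the detour when $\delta^{3/2}$ reaches $\Delta_n$.

The upper bound occupies sections 1, 2 and 3. We refine a polygon scale by scale, in such a way that each deviation can be charged to a place where the final polygon grazes a ball. In section 4 we obtain the lower bound by nesting many copies of a random packing that has no long free segment. Packings with no long free segment were constructed by Henk and Zong \cite{HZ} and by B\"or\"oczky and Tardos \cite{BT}; we need a version tied to $\Delta_n$, in which segments also pass near few balls. In section 5 we collect the results and apply them to stable norms and to the permeability of layers.

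Throughout the paper $n$ is larger than a suitable absolute constant, and we write $\Delta=\Delta_n$. We often absorb numerical constants into powers of $n$.

\section{Shallow paths and random points}

This section contains three elementary facts. The first one lets us work with finitely many balls.

\begin{lemma}\label{finite}
For any packing $P$ and any $x,y\in X_P$, the distance $d_P(x,y)$ is the supremum of $d_{P'}(x,y)$ over the finite subfamilies $P'\subset P$.
\end{lemma}

\begin{proof}
Clearly $d_{P'}\le d_P$. Suppose that the supremum $M$ is finite. Since $P$ is countable, it is the union of an increasing sequence of finite families $P_i$. Choose paths from $x$ to $y$ in $X_{P_i}$ of length at most $M+1/i$, parametrized with constant speed. By the Arzel\`a--Ascoli theorem, a subsequence converges to a path of length at most $M$. This path avoids every ball of $P$ because the balls are open.
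\end{proof}

The second fact says that we may enter the balls, provided that we do not go deep.

\begin{lemma}\label{shallow}
Let $P$ be a finite packing and let $x,y\in X_P$.
\begin{enumerate}[(a)]
\item We have $d_P(x,y)\le\frac\pi2|x-y|$.
\item Let $0<s<1$, and let $\gamma$ be a polygonal path whose endpoints are within distance $c$ of $x$ and $y$ respectively. Assume that, for each ball $B(z,\rho)\in P$, the path stays at distance at least $(1-s)\rho$ from $z$. Then $d_P(x,y)\le l(\gamma)/(1-s)+\pi(c+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), replace each chord cut out on $[x,y]$ by a shortest arc of the corresponding sphere. For (b), project radially onto its boundary the part of $\gamma$ that lies in each ball. This multiplies the length by at most $1/(1-s)$ and moves the endpoints by at most $1$. Then join the new endpoints to $x$ and $y$ using (a).
\end{proof}

The third fact is the way in which the packing density enters the upper bound.

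\begin{lemma}\label{density}
Let $u>0$ and $u'=n^{-7}u$. Let $\Ff$ be a family of disjoint balls with radii in $[u',u]$. A uniformly distributed point of a cube of half-side $w\ge nu$ lies within distance $u'/n$ of some ball of $\Ff$ with probability at most $n^2\Delta$.
\end{lemma}

\begin{proof}
Since cubes tile the space, disjoint congruent balls contained in a cube fill at most a fraction $\Delta$ of it. Fix $t\in[u',u]$ and consider the balls of $\Ff$ with radius in $[t,(1+1/n)t]$. The $u'/n$-neighbourhood of such a ball has radius at most $(1+1/n)^2t\le2t$. If this neighbourhood meets our cube, then the concentric ball of radius $t$ lies in the concentric cube of half-side $w+3t$. Hence these balls contribute a probability at most
$$(1+1/n)^{2n}(1+3t/w)^n\Delta\le e^5\Delta .$$
It takes $O(n\ln n)$ values of $t$ to cover $[u',u]$.
\end{proof}

\section{Looking for short paths}

In this section and the next one we fix a finite packing $P$, two points $x,y\in X_P$ with $d=|x-y|\ge n^3$, and a number $\tau\in[\Delta^2,1/8]$. The \emph{core} of a ball $B(z,\rho)\in P$ is the closed ball of centre $z$ and radius $(1-\tau)\rho$.

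We will deform the segment $[x,y]$ into a polygon that nearly avoids the cores, treating the largest cores first. Where we are forced to move the polygon we leave a mark. At all later stages, we keep the polygon close to a core at each mark.

\subsection{Marked polygons}

Set
$$\Lambda=n^{-31}\Delta^{-1},\qquad\eta=n^{-1},\qquad\eta_0=n^{-7}.$$
By Proposition \ref{classical}, $\Lambda$ is exponentially large in $n$. For each integer $k\ge0$ set
$$u_k=n^{-7k},\qquad w_k=2nu_k,\qquad a_k=n^{-3}u_k,\qquad b_k=2n^{-2}u_k,\qquad L_k=\Lambda u_k .$$
A core has \emph{class} $k\ge1$ if its radius lies in $(u_k,u_{k-1}]$. Let $\Ff[i,j]$ be the family of cores whose class lies between $i$ and $j$; it is empty if $i>j$. We write
$$\Ff_k=\Ff[k,k],\qquad\Aa_k=\Ff[k-n,k].$$
The distance to a family of cores means the distance to their union, and is infinite if the family is empty.

Given a segment $S=[p,q]$ and a pair of vectors $\zeta=(\zeta',\zeta'')$, let $S^\zeta=[p+\zeta',q+\zeta'']$. For a family $\Ff$ of cores we define
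$$h_k(S,\Ff)=\PP\big(\dist(S^\zeta,\Ff)\le a_k\big),\qquad h_k^+(S,\Ff)=\PP\big(\dist(S^\zeta,\Ff)\le b_k\big),$$
where $\zeta'$ and $\zeta''$ are independent and uniform in $[-w_k,w_k]^n$. We have $h_k\le h_k^+$, and both functions are monotone and subadditive in $\Ff$. They are continuous in $(p,q)$, since each of them is the proportion of a cube centred at $(p,q)$ that lies in a fixed subset of $\RR^{2n}$.

\begin{lemma}\label{half}
If a segment $T$ meets a core $C$ of class at most $k$, then $h_{k+1}(T,\{C\})\ge1/2$.
\end{lemma}

\begin{proof}
Let $z$ and $\rho>u_k$ be the centre and the radius of $C$, and let $p\in T\cap C$. The corresponding point of $T^\zeta$ is $p+v$, where $v$ has a symmetric distribution and $|v|^2\le nw_{k+1}^2$. With probability at least $1/2$ we have $\langle v,p-z\rangle\le0$. In that case
$$|p+v-z|-\rho\le\frac{|v|^2}{2\rho}\le2n^{-4}u_{k+1}\le a_{k+1}.\qedhere$$
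\end{proof}

By a polygon we mean a continuous map $\Gamma:[0,1]\to\RR^n$ that is affine on each interval of a given subdivision. We denote its vertices by $x_0,\dots,x_N$ and its edges by $S_i=[x_{i-1},x_i]$. A \emph{mark} is a label placed on an edge, and it carries a positive integer called its \emph{generation}. The \emph{neighbourhood} of a mark placed on $S_j$ consists of the edges $S_i$ with $|i-j|\le2$. Here and below, indices that fall outside the polygon are ignored.

\begin{definition}
A \emph{marked polygon of level $k$} is a polygon, together with a set of marks of generation at most $k$, that has the following properties.
\begin{enumerate}[(M1)]
\item Each edge has length at most $2L_k$. If there is more than one edge, each edge has length at least $L_k/3$.
\item Each edge $S$ satisfies $h_k(S,\Aa_k)\le2\eta$.
\item Distinct marks lie on edges whose indices differ by at least $10$.
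\item If a mark of generation $m$ lies on the edge $S$, then $h_k(S,\Aa_m)=\eta$, and each edge $S'$ of its neighbourhood satisfies
$$h_k(S',\Aa_m)\le2\eta,\qquad h_k^+(S',\Ff[m+1,k])\le\eta_0 .$$
\end{enumerate}
\end{definition}

Property (M2) will keep the polygon from entering deep into the cores. The equality in (M4) keeps it close to a core of $\Aa_m$. The last inequality in (M4) prevents smaller cores from screening $\Aa_m$ at later levels.

\subsection{Sweeping an edge}

Let $\Gamma$ be a marked polygon of level $k$. A \emph{displacement} is a family of vectors $\xi=(\xi_0,\dots,\xi_N)$ with $|\xi_i|\le n^2u_k$. It moves the edge $S_i$ to $S_i^\xi=[x_{i-1}+\xi_{i-1},x_i+\xi_i]$. Divide $S_i^\xi$ into $\max\{1,\lceil l(S_i)/L_{k+1}\rceil\}$ equal segments, which we call its \emph{children}. Their number does not depend on $\xi$ and is at most $2n^7$. It is at least $2$ whenever $\Gamma$ has more than one edge.

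Dividing the parameter intervals in the same way, we obtain a polygon $\Gamma^\xi$ whose edges are the children. It satisfies (M1) at level $k+1$, because $2n^2u_k\le L_{k+1}/6$. Since $a_k\ge\sqrt n\,w_{k+1}+b_{k+1}$, we also have
\begin{equation}\label{clear}
\dist(S_i^\xi,\Ff)>a_k\quad\Longrightarrow\quad h_{k+1}^+(T,\Ff)=0\ \text{ for every child $T$ of $S_i^\xi$.}
\end{equation}

We will need to join two independent random displacements by a curve of displacements that all have the same law. The following construction is an analogue for cubes of the Maurey--Pisier interpolation between Gaussian vectors.

Let $\Phi(t)=4\dist(t,\ZZ)-1$, and apply $\Phi$ to vectors coordinate by coordinate. This function is $4$-Lipschitz, and it maps the uniform law on $\RR/\ZZ$ to the uniform law on $[-1,1]$. Let $U_i,V_i$, for $0\le i\le N$, be independent and uniform in $[0,1]^n$. Choose some vertices, which we call \emph{mobile}. For $s\in[0,1]$ set
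$$\xi_i(s)=\begin{cases}w_k\Phi(U_i+sV_i)&\text{if $x_i$ is mobile,}\\ w_k\Phi(U_i)&\text{otherwise.}\end{cases}$$
For each fixed $s$, the vectors $\xi_i(s)$ are independent and uniform in $[-w_k,w_k]^n$. Moreover, the values of $\xi(1)$ at the mobile vertices are independent of the family $(U_i)$.

A \emph{push} is a displacement obtained from $\xi(1)$ by adding the same vector $tv$ at all mobile vertices, where $0\le t\le na_k$ and $v$ is one of the $2n$ unit vectors along the coordinate axes. The \emph{sweep} is the random set $\Sigma$ that consists of all the $\xi(s)$ and all the pushes.

\begin{lemma}\label{sweep}
Let $S$ be an edge of $\Gamma$.
\begin{enumerate}[(a)]
\item For any family $\Ff$ of cores, the probability that $\dist(S^\xi,\Ff)\le a_k$ for some $\xi\in\Sigma$ is at most $n^5h_k^+(S,\Ff)$.
\item With probability at least $1-n^{-2}$, we have $h^+_{k+1}(T,\Ff_{k+1})\le\eta_0$ for every $\xi\in\Sigma$ and every child $T$ of $S^\xi$.
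\end{enumerate}
\end{lemma}

\begin{proof}
The curves $\xi_i(s)$ have speed at most $4\sqrt n\,w_k=8n^{3/2}u_k$.

(a) Take $n^5$ equally spaced values of $s$. Each $\xi\in\Sigma$ differs from one of the corresponding $\xi(s)$ by at most $(n+1)a_k$ at every vertex. If $\dist(S^\xi,\Ff)\le a_k$, then $\dist(S^{\xi(s)},\Ff)\le(n+2)a_k\le b_k$ for this value of $s$. For each fixed $s$, the event $\dist(S^{\xi(s)},\Ff)\le b_k$ has probability $h_k^+(S,\Ff)$.

(b) Write $S=S_i$. Fix the rank of a child, and let $T(\xi)$ be the child of $S^\xi$ with this rank. Let $\zeta$ be a pair of independent uniform vectors of $[-w_{k+1},w_{k+1}]^n$, independent of $(U,V)$. Consider the event
$$H=\big\{\dist(T(\xi)^\zeta,\Ff_{k+1})\le b_{k+1}\text{ for some }\xi\in\Sigma\big\}.$$

We first discretize the sweep. There is a deterministic set of at most $n^{10}$ values of the parameters $s$ and $(t,v)$ such that each $\xi\in\Sigma$ differs from one of the corresponding displacements by at most $u_{k+1}/(4n)$ at every vertex. The segment $T(\xi)^\zeta$ has length at most $3L_{k+1}$. Dividing it into $\lceil12n\Lambda\rceil$ equal parts gives at most $13n\Lambda$ points, with spacing at most $u_{k+1}/(4n)$. Altogether we obtain at most $13n^{11}\Lambda$ random points. Since $b_{k+1}\le u_{k+1}/(2n)$, the event $H$ forces one of them to lie within $u_{k+1}/n$ of $\Ff_{k+1}$.

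Each of these points has the form $(1-\lambda)\xi_{i-1}(s)+\lambda\xi_i(s)+p$, where $s,\lambda\in[0,1]$ are deterministic and $p$ is independent of $(U,V)$. One of the two coefficients is at least $1/2$. Conditionally on the other two terms, the point is therefore uniform in a cube of half-side at least $w_k/2=nu_k$. Lemma \ref{density} gives
$$\PP(H)\le13n^{13}\Lambda\Delta=13n^{-18}.$$

For all $\xi\in\Sigma$ we have $h_{k+1}^+(T(\xi),\Ff_{k+1})\le\PP(H\mid U,V)$. By Markov's inequality, the right hand side exceeds $\eta_0$ with probability at most $13n^{-11}$. Summing over at most $2n^7$ children proves (b).
\end{proof}

\subsection{From one level to the next}

The next proposition is the main step of the construction.

\begin{prop}\label{step}
Let $\Gamma$ be a marked polygon of level $k$. There is a displacement $\xi$, and a set of marks making $\Gamma^\xi$ a marked polygon of level $k+1$, with the following properties.
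\begin{enumerate}[(a)]
\item Each mark of $\Gamma$ gives one mark of $\Gamma^\xi$ of the same generation, whose neighbourhood consists of children of edges of its former neighbourhood. All the other marks of $\Gamma^\xi$ have generation $k+1$.
\item The number of indices $i$ with $\xi_i\ne0$ is at most $44$ times the number of marks of $\Gamma^\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
We start with some terminology. The position $S^{\xi(0)}$ of an edge $S=S_i$ depends only on $U_{i-1}$ and $U_i$. We call $S$ \emph{good} if the following conditions hold:
\begin{itemize}
\item $\dist(S^{\xi(0)},\Aa_k)>a_k$;
\item every child $T$ of $S^{\xi(0)}$ satisfies $h_{k+1}^+(T,\Ff_{k+1})\le\eta_0$;
\item if $S$ belongs to the neighbourhood of a mark of generation $m$, then also
$$\dist\big(S^{\xi(0)},\Aa_m\cup\Ff[m+1,k]\big)>a_k.$$
\end{itemize}
By (M2), (M3), (M4) and Lemma \ref{sweep}(b), an edge fails to be good with probability at most $4\eta+\eta_0+n^{-2}\le5/n$.

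We call a value of $U_i$ \emph{regular} if, conditionally on this value, each edge at $x_i$ fails to be good with probability at most $1/4$. By Markov's inequality, $U_i$ is regular with probability at least $1-40/n$.

\paragraph{Choosing the random variables.}
Consider a mark of generation $m$ on the edge $S_j$. We call $S_{j-1},S_j,S_{j+1}$ its \emph{central} edges, and we take the sweep whose mobile vertices are $x_{j-1}$ and $x_j$. We claim that the variables at $x_{j-2},\dots,x_{j+1}$ can be chosen so that:
\begin{enumerate}[(i)]
\item the central edges are good and $U_{j-2},\dots,U_{j+1}$ are regular;
\item $\dist(S_j^{\xi(1)},\Aa_m)\le a_k$;
\item for every $\xi\in\Sigma$, every central edge $S$ and every child $T$ of $S^\xi$, we have
$$h_{k+1}^+(T,\Ff[m+1,k+1])\le\eta_0.$$
\end{enumerate}
Indeed, (i) depends only on the $U_i$ and has probability at least $1-175/n\ge1/2$. The event (ii) is independent of the $U_i$, and it has probability $\eta$ by (M4). Next, apply Lemma \ref{sweep} with $\Ff=\Ff[m+1,k]$. Together with (M4) and \eqref{clear}, it shows that (iii) fails with probability at most $3(n^5\eta_0+n^{-2})=6n^{-2}$. This is less than $\eta/2$, which proves the claim.

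We make such a choice for each mark. By (M3), the groups of vertices involved are disjoint and no edge joins two of them. We then choose the remaining $U_i$ one at a time. Each time we ask that $U_i$ be regular, and that the edges joining $x_i$ to vertices already treated be good. Since the values chosen earlier are regular, this excludes a set of probability at most $40/n+1/2<1$. At the end all the edges are good.

\paragraph{Moving the old marks.}
Consider again a mark of generation $m$ on $S_j$. By (ii), some point $p\in S_j^{\xi(1)}$ lies within $a_k$ of a core $C\in\Aa_m$. Let $z$ and $\rho>u_k$ be the centre and the radius of $C$, and let $R=|p-z|$. Suppose that $p\notin C$, so that $\rho<R\le\rho+a_k$. Choose a unit vector $v$ along a coordinate axis with $\langle v,p-z\rangle\le-R/\sqrt n$. For $t=na_k$ we have $t\le R/\sqrt n$, hence
$$|p+tv-z|^2\le R^2-\frac{tR}{\sqrt n}\le R^2-2a_kR\le\rho^2 .$$
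So in all cases there is a continuous curve in $\Sigma$, starting at $\xi(0)$, at the end of which the displaced edge $S_j$ meets $C$.

Along this curve, consider the maximum of $h_{k+1}(T,\Aa_m)$ over the children $T$ of the displaced central edges. It is $0$ at the start by \eqref{clear}, and at least $1/2$ at the end by Lemma \ref{half}. We stop when it equals $\eta$, and we place the mark on a child that attains the maximum.

We do this for every mark, and we call $\xi^*$ the resulting displacement. The edges that are not central still have the position given by $\xi(0)$, and they are good. Hence, for a mark of generation $m$, every child $T$ of an edge of its former neighbourhood satisfies
\begin{equation}\label{near}
h_{k+1}(T,\Aa_m)\le\eta,\qquad h_{k+1}^+(T,\Ff[m+1,k+1])\le\eta_0 .
\end{equation}
Each edge has at least two children unless it is the only edge. So the new neighbourhood of the mark consists of children satisfying \eqref{near}, and the old marks satisfy (M3) and (M4) at level $k+1$. Since $\Aa_{k+1}\subset\Aa_m\cup\Ff[m+1,k+1]$, the children in \eqref{near} also satisfy (M2).

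\paragraph{Undoing unnecessary moves.}
We call an edge of $\Gamma$ \emph{ordinary} if it belongs to no neighbourhood of a mark. We call a vertex \emph{free} if all the edges at this vertex are ordinary. Consider the displacements $\xi_i=s_i\xi_i^*$, where $s_i\in[0,1]$ at the free vertices and $s_i=1$ at the other vertices. They do not affect \eqref{near}. We impose the constraint
\begin{equation}\label{constraint}
h_{k+1}(T,\Aa_{k+1})\le\eta\quad\text{for every child $T$ of a displaced ordinary edge.}
\end{equation}
This defines a compact set of families $(s_i)$. It contains the family $s_i=1$, because the ordinary edges are good and $\Aa_{k+1}\subset\Aa_k\cup\Ff_{k+1}$. Let $\xi$ be given by a family that minimizes $\sum s_i$ in this set. Then $\Gamma^\xi$ satisfies (M2).

We call a child of an ordinary edge \emph{tight} if equality holds in \eqref{constraint}. If $x_i$ is free and $s_i>0$, then some edge at $x_i$ has a tight child. Otherwise, by continuity, we could decrease $s_i$.

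\paragraph{Adding new marks.}
We place marks of generation $k+1$ on tight children, one at a time, for as long as (M3) allows it. They satisfy (M4) by tightness and by (M2), the family $\Ff[k+2,k+1]$ being empty. So $\Gamma^\xi$ is a marked polygon of level $k+1$, and (a) holds.

Let $M$ be its total number of marks. The index of every tight child is within $9$ of the index of a marked edge, so there are at most $19M$ tight children. Hence at most $38M$ free vertices are moved. At most $6M$ vertices are not free, and (b) follows.
\end{proof}

\section{Counting marks}

Let $\Gamma_0$ be the segment $[x,y]$, divided into $\lceil d/L_0\rceil$ equal edges, with no marks. Since $\Aa_0$ is empty, it is a marked polygon of level $0$. Proposition \ref{step} then gives marked polygons $\Gamma_k$ of every level $k$, with
\begin{equation}\label{drift}
\sup_{t\in[0,1]}|\Gamma_{k'}(t)-\Gamma_k(t)|\le2n^2u_k\qquad\text{for }k'\ge k.
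\end{equation}
As $d\ge n^3$, their lengths are bounded away from zero. So there is a first level $k_0$ at which $\Gamma_{k_0}$ has more than one edge. We stop at a level $K\ge k_0$ such that all cores have class at most $K-n$. Set
$$\ell=\max_{k\le K}l(\Gamma_k),\qquad W=\sum_\mu u_{m(\mu)},$$
where the sum is over the marks $\mu$ of $\Gamma_K$, and $m(\mu)$ is the generation of $\mu$. We first bound $d_P(x,y)$ in terms of $W$. Then we estimate $W$ in two different ways.

\subsection{The length of the final polygon}

\begin{lemma}\label{depth}
\begin{enumerate}[(a)]
\item We have $d_P(x,y)\le\ell/(1-2\tau)+7n^2$.
\item Let $\mu$ be a mark of $\Gamma_K$ of generation $m$. There are a point $p_\mu$ on its edge and a ball $B_\mu=B(z,\rho)\in P$, with core in $\Aa_m$, such that $|p_\mu-z|\le(1-\tau/2)\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B(z,\rho)\in P$ have a core of class $j$. Since $\rho>u_j$ and $\tau\ge4^{-n}$, we have
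\begin{equation}\label{tiny}
3n^2u_K\le3n^2u_{j+n}\le\tau\rho/2 .
\end{equation}
This core belongs to $\Aa_{j+n}$. By (M2), each edge of $\Gamma_{j+n}$ can be made disjoint from it by moving its endpoints by at most $\sqrt n\,w_{j+n}\le n^2u_{j+n}$. By \eqref{drift} and \eqref{tiny}, the distance from $z$ to $\Gamma_K$ is therefore at least
$$(1-\tau)\rho-3n^2u_{j+n}\ge(1-2\tau)\rho.$$
Now (a) follows from Lemma \ref{shallow}(b), with $s=2\tau$ and $c=2n^2$.

For (b), the edge $S$ carrying $\mu$ satisfies $h_K(S,\Aa_m)>0$. So it comes within distance $\sqrt n\,w_K+a_K\le n^2u_K$ of a core of $\Aa_m$, and we conclude by \eqref{tiny}.
\end{proof}

\begin{lemma}\label{length}
We have $\ell\le d+8n^2+n^{12}W/\Lambda$.
\end{lemma}

\begin{proof}
For $k\le k_0$, the polygon $\Gamma_k$ is a straight segment of length at most $d+4n^2$. Let $k_0\le k<K$. Let $e_i$ be the unit vector of the edge $S_i$ of $\Gamma_k$, and set $\Theta_k=\sum_i|e_{i+1}-e_i|$. Note that $\Theta_{k_0}=0$. Let $\xi$ be the displacement that gives $\Gamma_{k+1}$, and let $\nu_k$ be the number of vertices that it moves.

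At most $2\nu_k$ edges are modified. The vector $v=x_i-x_{i-1}$ of such an edge becomes $v+f$, where $f=\xi_i-\xi_{i-1}$. We have $|v|\ge\Lambda u_k/3$ and $|f|\le2n^2u_k$. So its unit vector changes by at most $2|f|/|v|\le12n^2/\Lambda$, and
$$|v+f|\le|v|+\langle e_i,f\rangle+\frac{|f|^2}{2|v|}\le|v|+\langle e_i,f\rangle+\frac{6n^4u_k}{\Lambda}.$$
Summation by parts gives $\sum_i\langle e_i,\xi_i-\xi_{i-1}\rangle\le n^2u_k(\Theta_k+2)$. Subdividing an edge creates no new corner, so
$$\Theta_{k+1}\le\Theta_k+\frac{48n^2\nu_k}{\Lambda},\qquad l(\Gamma_{k+1})\le l(\Gamma_k)+n^2u_k(\Theta_k+2)+\frac{12n^4\nu_ku_k}{\Lambda}.$$
Using $\sum_{k>j}u_k\le u_j$, we deduce that
$$\ell\le d+8n^2+\frac{60n^4}{\Lambda}\sum_{k_0\le k<K}\nu_ku_k .$$
By Proposition \ref{step}, $\nu_k$ is at most $44$ times the number of marks of generation at most $k+1$. Hence
$$\sum_k\nu_ku_k\le44\sum_\mu\ \sum_{k\ge m(\mu)-1}u_k\le88n^7W,$$
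and the lemma follows.
\end{proof}

\subsection{Packings with few scales}

When the radii are bounded below, it is enough to observe that there are no more marks than edges.

\begin{prop}\label{few}
Assume that the radii of $P$ lie in $[r,1]$, with $r>0$ and $\Delta^2\ln(e/r)\le\Delta^{2/3}$. Then
$$d_P(x,y)\le\big(1+n^{76}\Delta^2\ln(e/r)\big)d+n^3 .$$
\end{prop}

\begin{proof}
Take $\tau=\Delta^2$. The cores have radius at least $r/2$, so their classes are at most $2\ln(e/r)$. A mark of generation $m$ can exist only if $\Aa_m$ is not empty, which forces $m\le2n\ln(e/r)$. The number of marks of generation $m$ is at most the number of edges of $\Gamma_m$, which is at most $1+3\ell/L_m$ by (M1). Therefore
$$W\le1+\frac{6n\ln(e/r)}{\Lambda}\,\ell .$$
Set $\alpha=6n^{75}\Delta^2\ln(e/r)$. By our assumption and Proposition \ref{classical}, we have $\alpha\le1/2$. Lemma \ref{length} gives $\ell\le d+9n^2+\alpha\ell$, hence $\ell\le(1+2\alpha)(d+9n^2)$. We conclude by Lemma \ref{depth}(a).
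\end{proof}

\subsection{Packings with arbitrarily many scales}

In general the number of generations is not bounded, and we use Lemma \ref{depth}(b) instead. Near each mark, the polygon either stays for some time inside a ball or turns to leave it. This cannot happen too often, because the balls are disjoint.

\begin{prop}\label{many}
Whatever the radii of $P$, we have $d_P(x,y)\le\big(1+4n^{30}\Delta^{2/3}\big)d+n^3$.
\end{prop}

\begin{proof}
Take $\tau=n^{30}\Delta^{2/3}$, so that $\tau^{3/2}=n^{14}/\Lambda$, and set
$$Y=n^{12}W/\Lambda=\tau^{3/2}W/n^2 .$$
Let $v_0=(y-x)/d$. Extend $\Gamma_K$ at both ends by segments of length $1$ and direction $v_0$. Let $\gamma$ be the resulting path, parametrized by arc length. Since $|\gamma'-v_0|^2=2-2\langle\gamma',v_0\rangle$, Lemma \ref{length} and \eqref{drift} give
\begin{equation}\label{total}
\int\big(\tau+|\gamma'-v_0|^2\big)\le\tau(\ell+2)+2(\ell-d+4n^2)\le\tau d+33n^2+3Y .
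\end{equation}

Let $\mu$ be a mark of generation $m$, and let $p_\mu$ and $B_\mu=B(z,\rho)$ be as in Lemma \ref{depth}(b). Note that $\rho>u_m$. Choose a sign so that $\langle\pm v_0,p_\mu-z\rangle\le0$. Starting from $p_\mu$ on the marked edge, follow $\gamma$ forwards or backwards according to this sign. Stop after a length $\sqrt\tau\,u_m/2$, or earlier if the path reaches the boundary of $B_\mu$. Let $J_\mu$ be the open interval of parameters obtained in this way. We claim that
\begin{equation}\label{local}
\int_{J_\mu}\big(\tau+|\gamma'-v_0|^2\big)\ge\tfrac18\,\tau^{3/2}u_m .
\end{equation}
This is clear if $J_\mu$ has length $\sqrt\tau\,u_m/2$. Otherwise the path reaches the boundary of $B_\mu$ after a length $s\le\sqrt\tau\,u_m/2$. On the other hand,
$$|p_\mu\pm sv_0-z|^2\le(1-\tau/2)^2\rho^2+\tau\rho^2/4\le(1-\tau/4)^2\rho^2 .$$
Hence $\int_{J_\mu}|\gamma'-v_0|\ge\tau\rho/4\ge\tau u_m/4$, and \eqref{local} follows from the Cauchy--Schwarz inequality.

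Next we bound the overlap of the intervals $J_\mu$. Consider two marks of the same generation $m$. At level $m$ their neighbourhoods are separated by an edge of $\Gamma_m$, by (M3). By Proposition \ref{step}(a), the parameter intervals of these neighbourhoods only shrink at later levels. So the distance between the two points $p_\mu$ along $\gamma$ is at least $L_m/3-4n^2u_m>2u_m$, and the two intervals are disjoint.

Now a point of $\gamma$ lies in at most one ball of $P$. If the core of this ball has class $j$, then the ball can be $B_\mu$ only when $j\le m(\mu)\le j+n$. Hence each parameter belongs to at most $n+1$ intervals $J_\mu$. Summing \eqref{local} over the marks and using \eqref{total}, we obtain
$$Y\le\frac{8(n+1)}{n^2}\big(\tau d+33n^2+3Y\big).$$
As $n$ is large, this gives $Y\le\tau d+n^2$. By Lemma \ref{length} we get $\ell\le(1+\tau)d+9n^2$, and Lemma \ref{depth}(a) gives $d_P(x,y)\le(1+4\tau)d+n^3$.
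\end{proof}

\section{Nesting packings}

We turn to the lower bound. We first build a packing of unit balls that forces every path to bend regularly. Then we fill its gaps with smaller and smaller copies of it, in the manner of reiterated homogenization. In this section we set
$$D=n^5/\Delta,\qquad N=n^8,\qquad G=4D\,\ZZ^n .$$

\subsection{A packing without long free segments}

\begin{prop}\label{forest}
There is a $G$-periodic packing of unit balls such that, for every segment $S$ of length $D$:
\begin{enumerate}[(a)]
\item some centre lies within distance $1-1/n$ of $S$;
\item fewer than $N$ centres lie within distance $1+1/n$ of $S$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a version of Matheron's dead leaves model. Take a periodic packing of unit balls of density at least $\Delta/2$, and average the number of its centres over the translates of a cube of side $2n-2$. We find in this way a finite packing $P_*$ of unit balls, contained in $[-n,n]^n$, of total volume at least $\frac12\Delta(2n-2)^n$.

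Consider a Poisson process of unit intensity on $(\RR^n/G)\times(0,\infty)$. We think of a point $(p,t)$ of the process as a cube $p+[-n,n]^n$ that arrives at time $t$ and carries the balls of $p+P_*$. We keep such a ball if it meets no cube that arrived earlier. The kept balls are disjoint, so they lift to a $G$-periodic packing of $\RR^n$. Its law is invariant under translations.

Fix a point $x$. Let $I(x)$ be the event that some kept centre lies within $1-2/n$ of $x$. Let $O(x)$ be the event that some kept centre lies within $1+3/n$ of $x$. The density of our packing is at most $\Delta$, so invariance under translations gives
$$\PP(O(x))\le(1+3/n)^n\Delta\le21\Delta .$$
The first cube that meets $x+[-2,2]^n$ has its centre uniformly distributed in $x+[-n-2,n+2]^n$. If one of its balls contains $x$, this ball lies in $x+[-2,2]^n$ and so it is kept. Hence
$$\PP(I(x))\ge\Big(1-\frac2n\Big)^n\,\frac\Delta2\,\Big(\frac{n-1}{n+2}\Big)^n\ge\frac{\Delta}{400}.$$
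Both events depend only on the cubes with centre in $x+[-n-3,n+3]^n$. For points of a segment of length $D$ whose mutual distances are at least $n^2$, these regions of the torus are disjoint. The events attached to different such points are therefore independent.

Now fix a segment $S'$ of length $D$. It contains at least $D/n^2$ points with spacing $n^2$. So the probability that no centre lies within $1-2/n$ of $S'$ is at most $\exp(-n^3/400)$.

Next, take sample points on $S'$ with spacing $1/n$. Split them into $n^3$ groups, each consisting of at most $2D/n^2$ points with spacing $n^2$. In one group, the expected number of points $x$ for which $O(x)$ holds is at most $42n^3$. By independence, the probability that there are at least $n^4$ such points is at most
$$\frac{(42n^3)^{n^4}}{(n^4)!}\le\exp(-n^4).$$
A ball of radius $1+3/n<2/\sqrt3$ contains at most two centres. So, with probability at least $1-n^3\exp(-n^4)$, at most $2n^7<N$ centres lie within $1+2/n$ of $S'$.

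Finally, up to translation by $G$, every segment of length $D$ has its endpoints in a fixed cube of side $6D$. Divide this cube into cells of diameter at most $1/n$. For each pair of cells joined by a segment of length $D$, choose one such segment. Since $D\le n^52^n$, we obtain a family $\Ss$ of at most
$$(6Dn^{3/2}+1)^{2n}\le\exp(2n^2)$$
segments. With positive probability, the two conclusions above hold for all $S'\in\Ss$. Every segment of length $D$ is within Hausdorff distance $1/n$ of a $G$-translate of a member of $\Ss$, and (a) and (b) follow.
\end{proof}

\subsection{Filling the gaps}

Let $Z$ be the set of centres of the packing given by Proposition \ref{forest}. Set
$$t=\frac1{\lceil n^{11}D^2\rceil},\qquad\beta=(n^{11}D)^{-2/3},\qquad\kappa=\frac1{6n^2D^2}.$$
Given a packing $P$, let $\widehat P$ be the packing formed by the balls $B(z,1-3t)$, $z\in Z$, and by those balls of the rescaled packing $tP$ that meet none of them. Since $1/t$ is an integer, $\widehat P$ is $G$-periodic whenever $P$ is.

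\begin{definition}
A packing $P$ is \emph{$\lambda$-slow} if $d_P(x,y)\ge\lambda|x-y|-2D$ for all $x,y\in X_P$.
\end{definition}

\begin{prop}\label{nest}
If $P$ is $\lambda$-slow and $1\le\lambda\le1+\beta$, then $\widehat P$ is $(\lambda+\kappa)$-slow.
\end{prop}

For $z\in Z$, let $C_z$ be the closed ball of centre $z$ and radius $1-t$. These balls are pairwise disjoint. Before proving the proposition, we bound what a path can gain by running along the large spheres.

\begin{lemma}\label{gain}
Under the assumptions of Proposition \ref{nest}, let $\gamma$ be a path from $x$ to $y$ in $X_{\widehat P}$ that meets at most $N$ of the balls $C_z$. Then
$$l(\gamma)\ge\lambda|x-y|-\frac1{12n^2D}.$$
\end{lemma}

\begin{proof}
We consider two kinds of arcs in $X_{\widehat P}$, with endpoints $p$ and $q$.
\begin{itemize}
\item Suppose that the arc avoids the interiors of all the $C_z$. Each ball of $tP$ that was discarded lies in one of these interiors, so the arc lies in $X_{tP}$. Its length is at least $\lambda|p-q|-2tD$.

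\item Suppose that $p$ and $q$ belong to the same ball $C_z$. The nearest point projection onto the closure of $B(z,1-3t)$ does not increase length, and it moves $p$ and $q$ by at most $2t$. It turns the arc into a path on a sphere of radius less than $1$. If $c$ is the distance between the new endpoints, this path has length at least $c+c^3/24$. For all $c\ge0$ we have $\beta c-c^3/24\le2\beta^{3/2}$. So the length of the arc is at least
$$\lambda c-2\beta^{3/2}\ge\lambda|p-q|-8t-2\beta^{3/2}.$$
\end{itemize}
Follow $\gamma$ until it first meets some $C_z$, then until its last visit to this same $C_z$, and repeat with the remaining balls. This cuts $\gamma$ into at most $N+1$ arcs of the first kind and at most $N$ arcs of the second kind. By the triangle inequality,
$$\lambda|x-y|-l(\gamma)\le N\big(3tD+2\beta^{3/2}\big)\le\frac{5}{n^3D}\le\frac1{12n^2D}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{nest}]
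We cut a rectifiable path of $X_{\widehat P}$ into consecutive pieces. A piece ends as soon as it reaches distance $D$ from its starting point, or has met $N$ of the balls $C_z$. Such a \emph{complete} piece has length at least $2t$. So we obtain finitely many complete pieces, possibly followed by a last piece whose endpoints are at distance at most $D$. As $\lambda+\kappa\le2$, it is enough to show that a complete piece $\gamma$ from $x$ to $y$ has length at least $(\lambda+\kappa)|x-y|$. Note that $|x-y|\le D$.

We claim that some point $p$ of $\gamma$ is at distance at least $1/(2n)$ from $[x,y]$. Assume the contrary. By Proposition \ref{forest}(b), the piece then meets fewer than $N$ of the balls $C_z$, so $|x-y|=D$. By Proposition \ref{forest}(a), there are $q\in[x,y]$ and $z\in Z$ with $|q-z|\le1-1/n$. By continuity, some point of $\gamma$ has $q$ as its orthogonal projection onto the line through $x$ and $y$. This point is within $1/(2n)$ of $q$, so it lies in $B(z,1-3t)$. This contradiction proves the claim.

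It follows that
$$|x-p|+|p-y|\ge\sqrt{|x-y|^2+n^{-2}}\ge|x-y|+\frac1{3n^2D}.$$
Applying Lemma \ref{gain} to the two arcs of $\gamma$ determined by $p$, we get
$$l(\gamma)\ge\lambda|x-y|+\frac1{3n^2D}-\frac2{12n^2D}=\lambda|x-y|+\kappa D\ge(\lambda+\kappa)|x-y|.\qedhere$$
\end{proof}

\section{The detour of ball packings}

\subsection{Statement of the theorem}

We now combine the two estimates. The following statement contains Theorem \ref{intro main}, and Corollary \ref{exponential} follows from it by Proposition \ref{classical}.

\begin{thm}\label{main}
There is an integer $n_0$ such that the following holds for all $n\ge n_0$ and $r\in[0,1]$.
\begin{itemize}
\item Every packing $P$ of $\RR^n$ with radii in $[r,1]$ satisfies
$$d_P(x,y)\le\big(1+n^{76}E_n(r)\big)|x-y|+n^3\qquad\text{for all }x,y\in X_P.$$
\item There is a periodic packing $P$ of $\RR^n$ with finitely many distinct radii, all in $[r,1]$, such that
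$$d_P(x,y)\ge\big(1+n^{-14}E_n(r)\big)|x-y|-3n^5/\Delta_n\qquad\text{for all }x,y\in X_P.$$
\end{itemize}
\end{thm}

\begin{proof}
For the first statement we may assume that $P$ is finite, by Lemma \ref{finite}. If $|x-y|<n^3$, it follows from Lemma \ref{shallow}(a). Otherwise it follows from Proposition \ref{few} or Proposition \ref{many}, according to which term gives the minimum in $E_n(r)$.

For the second statement, let $P_0$ be the empty packing, which is $1$-slow, and let $P_{i+1}=\widehat{P_i}$. Let $j\ge1$ be the largest integer such that
$$t^{j-1}\ge r\qquad\text{and}\qquad(j-1)\kappa\le\beta .$$
By Proposition \ref{nest}, the packing $P_j$ is $(1+j\kappa)$-slow. It is periodic, and its radii are among the numbers $(1-3t)t^i$ with $0\le i<j$. So the packing $P=(1-3t)^{-1}P_j$ has radii in $[r,1]$ and satisfies
$$d_P(x,y)\ge(1+j\kappa)|x-y|-3D .$$
By maximality of $j$, one of the following two cases occurs.
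\begin{itemize}
\item We have $j\kappa>\beta$. Then $j\kappa\ge(\Delta/n^{16})^{2/3}\ge n^{-11}\Delta^{2/3}$.
\item We have $t^j<r$. Since $\ln(1/t)\le2n$ by Proposition \ref{classical}, we get $\ln(e/r)\le3nj$. As $\kappa=\Delta^2/(6n^{12})$, this gives $j\kappa\ge n^{-14}\Delta^2\ln(e/r)$.
\end{itemize}
In both cases $j\kappa\ge n^{-14}E_n(r)$.
\end{proof}

\subsection{Perforated tori and layers}

Let $P$ be invariant under a lattice $G$ of full rank. The quotient $X_P/G$ is a flat torus with round holes. For $h\in G$ and $x\in X_P$, its stable norm is
$$\|h\|_P=\lim_{k\to\infty}\frac{d_P(x,x+kh)}{k}.$$
The additive constants of Theorem \ref{main} disappear in this limit.

\begin{cor}
Let $n\ge n_0$. For every flat $n$-torus with disjoint round holes of radii in $[r,1]$, we have $|h|\le\|h\|_P\le(1+n^{76}E_n(r))|h|$ for all $h$. There is such a torus, with finitely many holes, for which $\|h\|_P\ge(1+n^{-14}E_n(r))|h|$ for all $h$.
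\end{cor}

We can also return to the original setting of \cite{FT66}. A \emph{layer} of width $w$ is a packing contained in a slab of width $w$. Its \emph{permeability} is $w/l$, where $l$ is the infimum of the lengths of the paths that cross the slab and avoid the balls. Let $p_n(r,w)$ be the infimum of the permeabilities of the layers of width $w$ in $\RR^n$ with radii in $[r,1]$.

\begin{cor}
Let $n$ be large and let $r\in[0,1]$. For all sufficiently large $w$ we have
$$n^{-15}E_n(r)\le1-p_n(r,w)\le n^{77}E_n(r).$$
\end{cor}

\begin{proof}
For the upper bound, apply Theorem \ref{main} to the endpoints of a segment that crosses the slab orthogonally. For the lower bound, take the balls of the periodic packing of Theorem \ref{main} that are contained in the slab. A path crossing this layer has a subarc that crosses the central slab of width $w-4$ without leaving it. This subarc avoids the whole periodic packing, so its length is at least $(1+n^{-14}E_n(r))(w-4)-3n^5/\Delta_n$.
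\end{proof}

\noindent{\bf Remark.} We have made no attempt to optimize the powers of $n$ in Theorem \ref{main}, nor the additive term $n^3$. Because of this term, our upper bound improves on \cite{GFT13} only when $|x-y|$ is large compared with $n^4$. The proof also needs $\Delta_n$ to be smaller than a fixed negative power of $n$, so it gives no information in low dimension. In particular, it does not determine the smallest permeability of a planar layer of incongruent circles, which is listed as unknown in \cite{survey}.

\end{document}
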